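\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\BF}{\mathbb F}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CR}{\mathcal R}
\newcommand{\CY}{\mathcal Y}
\newcommand{\fkg}{\mathfrak g}
\newcommand{\fkl}{\mathfrak l}
\newcommand{\fkn}{\mathfrak n}
\newcommand{\fkq}{\mathfrak q}
\newcommand{\fkt}{\mathfrak t}
\newcommand{\ov}{\overline}
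\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\mathrm{der}}
\newcommand{\vreg}{\mathrm{vreg}}
\newcommand{\sem}{\mathrm{ss}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\pInd}{pInd}
\DeclareMathOperator{\pRes}{pRes}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[Character sheaves on parahorics via Clifford theory]{Character sheaves on parahoric subgroups via Clifford theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ivanov, Nie and Yu attach to a character of an unramified maximal torus a complex on a Moy--Prasad quotient of a parahoric subgroup. They prove that it is perverse, and simple for a regular character, and they compare its Frobenius trace with a deep level Deligne--Lusztig character. We give short proofs of these theorems. We treat generic induction one Moy--Prasad layer at a time, and each step turns out to be a Fourier--Deligne transform. This replaces the geometric Mackey formula and the Harish-Chandra transform. The stabilizer computation behind these steps also yields the Frobenius trace, with no use of braid relations.
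\end{abstract}

\maketitle

\section{Introduction}

Lusztig's character sheaves \cite{Lus85} are a geometric model for the characters of a finite group of Lie type. Lusztig conjectured that inducing a generic local system still gives an intersection cohomology complex when the field is replaced by a truncated power series ring, and he checked this in small depth \cite{Lus17}. Bezrukavnikov and Chan \cite{BC24} proved the conjecture for Moy--Prasad quotients of parahoric subgroups. Ivanov, Nie and Yu \cite{INY25} then obtained the same sheaves by a single induction from a subgroup occurring in J.-K.~Yu's construction \cite{Yu01}, and computed their Frobenius traces for regular characters. Building on this, Z.~Yu \cite{Yu26} has computed the traces for all characters when $q$ is large.

The purpose of this article is to give simpler proofs of Theorems 1.1--1.4 of \cite{INY25}, under the same hypotheses. The proofs use no result of \cite{INY25} or \cite{BC24}. We do not revisit the application to Springer's hypothesis given in \cite{INY25}. We now state the theorems and describe the arguments.

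\subsection{Notation}
Let $k$ be a non-archimedean local field whose residue field $\BF_q$ has characteristic $p$, and fix a prime $\ell\ne p$. Write $\breve k$ for the completed maximal unramified extension and $F$ for its Frobenius. We fix a connected reductive $k$-group $G$, a maximal $k$-torus $T$ that splits over $\breve k$, and an $F$-fixed point $\mathbf x$ of the apartment of $T$. Let $\Phi$ be the set of roots. We assume that $p$ is odd, good for $G$, and prime to $|\pi_1(G_\der)|$.

The Moy--Prasad quotients $G_{s:r}=G(\breve k)_{\mathbf x,s}/G(\breve k)_{\mathbf x,r+}$ are perfect algebraic groups over $\BF_q$. A subgroup $H\subseteq G$ gives subgroups $H_{s:r}\subseteq G_{s:r}$, see \cite[\S2]{CI21}, and we abbreviate $H_{0:r}$ to $H_r$. Let $\CN$ be the normalizer of $T_r$ in $G_r$. Then $W=\CN/T_r$ is the Weyl group of the reductive quotient $G_0$.

\subsection{Character sheaves}\label{sub:sheaves}
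Let $\phi\colon T(k)\to\Ql^\times$ be a smooth character of depth $r$. Fix a Howe factorization $(G^i,\phi_i,r_i)_{-1\le i\le d}$ of $\phi$ (see \S\ref{sec:Yu}), and put $s_i=r_i/2$. Choose a Borel subgroup $B=TU$ over $\breve k$ for which all $G^i$ are standard Levi subgroups, and let $\ov U$ be opposite to $U$. The construction involves the following subgroups of $G_r$, see \cite[\S3]{Nie24}:
\begin{gather*}
\CK=\prod_{i=0}^d G^i_{s_{i-1}:r},\qquad \CK^+=\prod_{i=0}^d G^i_{s_{i-1}+:r},\qquad T_\phi=\prod_{i=0}^d (T\cap G^i_\der)_{r_{i-1}+:r},\\
\CI=(\CK\cap U_r)\,T_r\,(\CK^+\cap\ov U_r),\qquad \CI^\dag=(\CK\cap U_r)\,T_\phi\,(\CK^+\cap\ov U_r).
\end{gather*}
The groups $T_\phi$ and $\CI^\dag$ are connected and unipotent, and $\CI^\dag$ is normal in $\CI$ with quotient $T_r/T_\phi$. The character $\phi$ defines a multiplicative local system $\CL_\phi$ on $T_r/T_\phi$. We denote its pullback to $T_r$ again by $\CL_\phi$, and its pullback to $\CI$ by $\CM$. One calls $\phi$ \emph{regular} if $\Stab_W(\CL_\phi)=1$.

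Let $\wt G_r=\{(g,h\CI)\in G_r\times G_r/\CI;\ h^{-1}gh\in\CI\}$, with maps $\pi(g,h\CI)=g$ and $\eta(g,h\CI)=h^{-1}gh\,\CI^\dag\in T_r/T_\phi$. The complex of \cite{INY25} is
\[
\pInd_\CI^{G_r}\CL_\phi=\pi_!\eta^*\CL_\phi[2\dim G_r/\CI].
\]
Put $N_\phi=\dim T_0+\sum_{i=0}^d(\dim G^i_{r_i}-\dim G^i_{r_{i-1}})$ and $A_\phi=\pInd_\CI^{G_r}\CL_\phi[N_\phi]$.

\begin{theorem}\label{thm:A}
The complex $A_\phi$ is a semisimple perverse sheaf on $G_r$. It is simple when $\phi$ is regular.
\end{theorem}

\subsection{Iterated generic induction}
Let $P=LN$ be a parabolic subgroup with $T\subseteq L$, let $r\ge1$ be an integer and let $s=r/2$. Induction through the group $P_{s,r}=L_rN_{s:r}\ov N_{s+:r}$ takes equivariant complexes on $L_r$ to equivariant complexes on $G_r$. An $(L,G)$-generic linear form on $L_{r:r}$ singles out a subcategory $D^\psi$ on each side, see \S\ref{sec:generic}.

\begin{theorem}[see Theorem \ref{one-step}]\label{thm:B}
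Induction gives a $t$-exact equivalence $\pInd_{P_{s,r}}^{G_r}\colon D^\psi_{L_r}(L_r)\to D^\psi_{G_r}(G_r)$.
\end{theorem}

Theorem \ref{thm:A} follows by iteration, in a more precise form.

\begin{theorem}[see Theorem \ref{multi-step}]\label{thm:C}
The complex $A_\phi$ is obtained from a depth zero induced sheaf on $G^0_0$ by generic inductions, inflations and twists. These operations match the simple summands of the two sheaves and preserve their multiplicities.
\end{theorem}

The proof of Theorem \ref{thm:B} in \cite{INY25}, like its model in \cite{BC24}, rests on a geometric Mackey formula, a support theorem for the Harish-Chandra transform, and a comparison of $!$-induction with $*$-induction. We use Clifford theory instead. Let $V$ be a normal vector subgroup of a group $\Gamma$. The Fourier transform along $V$ of a conjugation equivariant complex lives on the pairs $(\zeta,g)\in V^*\times\Gamma$ with $g\zeta=\zeta$. So if $\xi\in V^*$ has closed orbit, the Fourier transform turns induction from the stabilizer of $\xi$ into direct image under a closed embedding (Proposition \ref{Clifford}). One passes from $G_r$ to $L_r$ by finitely many such steps (Lemma \ref{stabilizer}).

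This argument has two sources. Fourier transforms were applied to the problem by Lusztig \cite{Lus17}, who settled the depths $1$ and $3$ by computing the transform explicitly, and by Chen \cite{Chen} in depth $1$. The closed variety of pairs $(\zeta,g)$ already appears in their work. Induction from the stabilizer of a multiplicative local system is a basic tool of Boyarchenko--Drinfeld \cite{BD14} for unipotent groups and of Deshpande \cite{Des} for solvable groups. Proposition \ref{Clifford} is an elementary variant of their theory, and our chain of subgroups is familiar from intertwining arguments as in \cite{Yu01}. The point here is that, when the layers are taken one at a time, no transform has to be computed.

\subsection{Trace of Frobenius}
The sheaf $A_\phi$ has a natural Weil structure (\S\ref{sec:vreg}), with trace function $\chi_{A_\phi}$ on $G_r^F$. Let $R_{T_r}^{G_r}(\phi)$ be the deep level Deligne--Lusztig character (\S\ref{sec:DL}).

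\begin{theorem}\label{thm:D}
Let $T$ be elliptic and $\phi$ regular. If $q$ exceeds a bound depending only on the root datum of $G$, then
\[
\chi_{A_\phi}=(-1)^{\dim G_r}R_{T_r}^{G_r}(\phi).
\]
\end{theorem}

Like \cite{BC24,INY25}, we follow Lusztig \cite{Lus90} in using a variety of sequences on which Frobenius acts by a cyclic shift, and we fix a scalar at a very regular element. Those papers identify the resulting complex through braid and quadratic relations, and they need a power of Frobenius to act on $R_{T_r}^{G_r}(\phi)$ by a scalar. We need neither fact. It is enough to know the composition factors of the complex, and these again come from Lemma \ref{stabilizer}. As in \cite{INY25}, the Deligne--Lusztig variety that arises is the one attached to $\CI^\dag$, and we quote Nie's theorem \cite{Nie24} to pass to the one attached to $U_r$.

\subsection{Outline}
Section \ref{sec:pre} collects formal properties of induction and of the Fourier transform. In \S\ref{sec:generic} we state the precise form of Theorem \ref{thm:B} and compute the stabilizers; the proof of that theorem is completed in \S\ref{sec:proof}, which depends only on \S\S\ref{sec:pre}--\ref{sec:generic}. Theorems \ref{thm:A} and \ref{thm:C} are deduced in \S\ref{sec:Yu}. In \S\ref{sec:vreg} we describe $A_\phi$ on the very regular locus. Theorem \ref{thm:D} is proved in \S\S\ref{sec:trace}--\ref{sec:DL}.

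\section{Preliminaries}\label{sec:pre}

\subsection{}
Varieties and linear algebraic groups are over $\ov\BF_q$ and are replaced by their perfections, which does not affect \'etale sheaves. With this convention, a bijective morphism of smooth irreducible varieties is an isomorphism, by Zariski's main theorem. We write $D_\Gamma(Y)$ for the equivariant bounded constructible derived category \cite{BL94}, with the perverse $t$-structure. A group acts on itself by conjugation, $\star$ is convolution with compact supports, and $\delta_Z$ is the constant sheaf on $Z$ extended by zero. A complex is \emph{constant} if it is pulled back from a point. Isomorphisms are geometric, so Tate twists are omitted.

\begin{lemma}\label{fibres}
Let $f\colon Y\to Y'$ be a smooth $\Gamma$-equivariant morphism whose fibres are affine spaces. Then $f^*\colon D_\Gamma(Y')\to D_\Gamma(Y)$ is fully faithful, and its essential image consists of the complexes that are constant on every fibre.
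\end{lemma}
\begin{proof}
The functor $f^!$ is a shift of $f^*$. By base change, the counit $f_!f^!\to\mathrm{id}$ is an isomorphism, and the unit $K\to f^!f_!K$ is an isomorphism along a fibre exactly when $K$ is constant on it.
\end{proof}

\subsection{}\label{sub:ind}
For a closed subgroup $S\subseteq\Gamma$ put $\Gamma\times^SS=\{(g,hS);\ h^{-1}gh\in S\}$ and $\pi(g,hS)=g$. Restriction to the fibre over $1\cdot S$ is an equivalence $D_\Gamma(\Gamma\times^SS)\to D_S(S)$. If $M\mapsto\wt M$ denotes its inverse, then $M\mapsto\wt M[\dim\Gamma/S]$ is $t$-exact. For $M\in D_S(S)$, and for a surjective homomorphism $\eps\colon\Gamma'\to\Gamma$ with connected kernel, we set
\[
\Ind_S^\Gamma M=\pi_!\wt M[\dim\Gamma/S],\qquad \Inf_\eps=\eps^*[\dim\ker\eps]\colon D_\Gamma(\Gamma)\to D_{\Gamma'}(\Gamma').
\]
Up to shift, $\Ind_S^\Gamma$ is the $!$-pushforward along the map of quotient stacks $S/S\to\Gamma/\Gamma$. Composition, base change and the projection formula therefore give
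\begin{equation}\label{formal}
\begin{gathered}
\Ind_S^\Gamma\Ind_{S'}^S\cong\Ind_{S'}^\Gamma,\qquad
\Ind_{\eps^{-1}(S)}^{\Gamma'}\Inf_\eps\cong\Inf_\eps\Ind_S^\Gamma,\\
\Ind_S^\Gamma(\CE|_S\otimes M)\cong\CE\otimes\Ind_S^\Gamma M
\end{gathered}
\end{equation}
for $S'\subseteq S$ and an equivariant local system $\CE$ on $\Gamma$.

The functor $\Inf_\eps$ is $t$-exact. It is fully faithful on perverse sheaves and preserves simple ones \cite[4.2.5, 4.2.6]{BBD82}. If $\ker\eps$ is also unipotent, then $D_\Gamma(\Gamma)\cong D_{\Gamma'}(\Gamma)$. In this case Lemma \ref{fibres} shows that $\Inf_\eps$ is an equivalence onto the complexes constant on the cosets of $\ker\eps$, with inverse $\eps_![\dim\ker\eps]$.

\subsection{}
Fix a nontrivial Artin--Schreier local system on $\mathbb G_a$, and write $\CL_f$ for its pullback along a function $f$. Let $V$ be an $m$-dimensional representation of $\Gamma$ and let $Y$ be a $\Gamma$-variety. The Fourier--Deligne transform
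\[
\FT\colon D_\Gamma(V\times Y)\to D_\Gamma(V^*\times Y)
\]
is the $!$-integral transform with kernel $\CL_{\zeta(v)}[m]$, where $(v,\zeta)\in V\times V^*$. It is a $t$-exact equivalence, it commutes with base change in $Y$, and the projection $\pr\colon V^*\times Y\to Y$ satisfies $\pr_!\FT(M)\cong M|_{0\times Y}[-m]$. See \cite[\S\S1.2.2, 1.3.2]{Lau87}. These facts hold equivariantly, because the formulas (including Fourier inversion) use only base change and the projection formula, and $t$-exactness is tested after forgetting equivariance.

Now let $\Gamma$ be connected and let $V\subseteq\Gamma$ be a \emph{normal vector subgroup}. By this we mean a closed normal subgroup with a vector space structure for which conjugation is linear. Let $a\colon V\times\Gamma\to\Gamma$ be the map $(v,g)\mapsto v^{-1}g$. For $K\in D_\Gamma(\Gamma)$ put
\[
\wh K=\FT(a^*K[m])\in D_\Gamma(V^*\times\Gamma).
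\]
For a closed $\Gamma$-stable subset $\Omega\subseteq V^*$, let $e_\Omega$ be the complex $\FT(\delta_\Omega)[m]$ on $V$, extended by zero to $\Gamma$. Let $D^\Omega(\Gamma)$ be the full subcategory $e_\Omega\star D_\Gamma(\Gamma)$ of $D_\Gamma(\Gamma)$. For a fixed point $\xi\in V^*$ we have $e_\xi=\CL_\xi[2m]$.

\begin{lemma}\label{hat}
\textup{(1)} The functor $K\mapsto\wh K$ is $t$-exact and fully faithful, and $\pr_!\wh K\cong K$. Its essential image consists of those $M$ that satisfy, for all $(\zeta,g)\in V^*\times\Gamma$,
\begin{equation}\label{star}
\text{the pullback of $M$ along $V\ni v\mapsto(\zeta,vg)$ is isomorphic to $\CL_\zeta\otimes M_{(\zeta,g)}$.}
\end{equation}

\textup{(2)} We have $K\in D^\Omega(\Gamma)$ if and only if $\wh K$ is supported on $\Omega\times\Gamma$. In particular, $D^\Omega(\Gamma)$ is stable under perverse truncation and under subquotients of perverse sheaves.

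\textup{(3)} For a fixed point $\xi$, we have $K\in D^\xi(\Gamma)$ if and only if, for all $g$, the pullback of $K$ along $v\mapsto vg$ is isomorphic to $\CL_\xi\otimes K_g$.
\end{lemma}
\begin{proof}
(1) The first sentence follows from Lemma \ref{fibres} for $a$ and the properties of $\FT$. Write $M=\FT(M')$. Then $M$ lies in the essential image if and only if $M'$ is constant on the fibres of $a$. We test this over each coset $Vg$, which we identify with $V$. There $a$ becomes $(u,v)\mapsto v-u$. So the condition is that the pullback of $M'$ along $(u,v)\mapsto(u+v,v)$ comes from the first factor. The Fourier transform in $u$ of this pullback is $\CL_{-\zeta(v)}\otimes M$. Hence the condition is that $\CL_{-\zeta(v)}\otimes M$ comes from $V^*$. By Lemma \ref{fibres} this is \eqref{star}.

(2) Base change and the projection formula give $e_\Omega\star K\cong\pr_!(\delta_{\Omega\times\Gamma}\otimes\wh K)$. The complex $\delta_{\Omega\times\Gamma}\otimes\wh K$ satisfies \eqref{star}, so by (1) it is $\wh{e_\Omega\star K}$. This proves the criterion. The stability follows from $t$-exactness, since $\Omega$ is closed.

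(3) This follows from (2) by Fourier inversion on each coset.
\end{proof}

Subquotients of perverse sheaves equivariant for a connected group are equivariant. So by (2), the simple perverse objects of $D^\Omega(\Gamma)$ are simple as perverse sheaves on $\Gamma$.

\section{Generic Iwahori-like induction}\label{sec:generic}

\subsection{}\label{sub:P}
Let $P=LN\supseteq B$ be a parabolic subgroup with $T\subseteq L$, and let $\ov N$ be opposite to $N$. For an integer $r\ge0$ and $s=r/2$, put
\[
N_{s,r}=N_{s:r}\ov N_{s+:r},\qquad P_{s,r}=L_r\ltimes N_{s,r},
\]
and let $\rho\colon P_{s,r}\to L_r$ be the projection. The map $f\mapsto r-f$ matches the affine roots occurring in $G_r/P_{s,r}$ with those occurring in $N_{s,r}$, so
\begin{equation}\label{dim}
\dim G_r/P_{s,r}=\dim N_{s,r}.
\end{equation}
The induction and restriction functors of \cite{INY25} are thus
\[
\pInd_{P_{s,r}}^{G_r}\CF=\pi_!\wt{\rho^*\CF}[2\dim N_{s,r}]=\Ind_{P_{s,r}}^{G_r}\Inf_\rho\CF,\qquad
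\pRes_{P_{s,r}}^{G_r}K=\rho_!(K|_{P_{s,r}}).
\]

Assume for the rest of this section that $r\ge1$. We recall the standard properties of the Moy--Prasad filtration. For $t>0$ the group $G_{t:r}$ has the Iwahori decomposition $N_{t:r}L_{t:r}\ov N_{t:r}$. The layer $\fkg_t=G_{t:t}$ is a linear representation of $G_0$, and it decomposes accordingly as $\fkn_t\oplus\fkl_t\oplus\ov\fkn_t$. We have $[G_{t:r},G_{u:r}]\subseteq G_{t+u:r}$, and the commutator induces the bilinear Lie bracket $\fkg_t\times\fkg_u\to\fkg_{t+u}$.

Write $\fkg=\fkg_r$, $\fkl=\fkl_r$ and $\fkt=T_{r:r}$, and let $\fkt^\alpha\subseteq\fkt$ be the line given by the coroot $\alpha^\vee$. The root spaces $\fkg_t^\alpha$ have dimension at most one. Since $r$ is an integer, $\fkg\cong\operatorname{Lie}G_0$ as a representation. For the same reason, if $0<t<r$, then $\fkg_t^\alpha\ne0$ if and only if $\fkg_{r-t}^{-\alpha}\neq0$, and in that case
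\begin{equation}\label{bracket}
[\fkg_t^\alpha,\fkg_{r-t}^{-\alpha}]=\fkt^\alpha.
\end{equation}

\begin{definition}
An $L_r$-invariant element $X\in\fkl^*$ is \emph{$(L,G)$-generic} if
\begin{itemize}
\item[(ge1)] $X|_{\fkt^\alpha}\ne0$ for every root $\alpha$ of $G$ that is not a root of $L$;
\item[(ge2)] the stabilizer of $X|_\fkt$ in the Weyl group of $G$ is the Weyl group of $L$.
\end{itemize}
\end{definition}

Invariance is implicit in \cite{INY25}, where $e_X$ is an $L_r$-equivariant complex. Fix a generic $X$ and extend it to $\fkg$ by zero on $\fkn_r\oplus\ov\fkn_r$. Being $T_0$-invariant, $X$ vanishes on all root spaces. The orbit $G_rX\subseteq\fkg^*$ is closed by Lemma \ref{stabilizer} below. The generic subcategories, formed with respect to $\fkl$ and $\fkg$, are
\[
D^\psi_{L_r}(L_r)=D^X(L_r),\qquad D^\psi_{G_r}(G_r)=D^{G_rX}(G_r).
\]
The complexes $e_X$ and $e_{G_rX}$ are called $\CL_{\psi,r}$ and $\CF_{\psi,r}$ in \cite{INY25}. We prove the following theorem in \S\ref{sec:proof}.

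\begin{theorem}\label{one-step}
The functor $\pInd_{P_{s,r}}^{G_r}$ gives a $t$-exact equivalence $D^\psi_{L_r}(L_r)\to D^\psi_{G_r}(G_r)$ with inverse $e_X\star\pRes_{P_{s,r}}^{G_r}$. In particular, it takes simple perverse sheaves in $D^\psi_{L_r}(L_r)$ to simple perverse sheaves.
\end{theorem}

\subsection{}\label{sub:chain}
For $0\le t\le s$ define
\[
H_t=L_rG_{t:r},\qquad Q_t=N_{(r-t)+:r}\ov N_{(r-t)+:r},
\]
\[
(H_t',Q_t')=\begin{cases}(L_rG_{t+:r},\ N_{r-t:r}\ov N_{r-t:r})&\text{if }t<s,\\ (P_{s,r},\ N_{s,r})&\text{if }t=s.\end{cases}
\]
Then $Q_t\subseteq Q'_t\subseteq N_{s,r}\subseteq P_{s,r}\subseteq H'_t\subseteq H_t$. The group $L_r$ normalizes $Q_t$ and $Q_t'$, and elements whose depths add up to more than $r$ commute. Hence $Q_t$ is normal in $H_t$, and $Q'_t$ is normal in $H'_t$.

Choose $0=t_0<\dots<t_b=s$ including every $t\in(0,s)$ with $\fkg_t\ne0$ or $\fkg_{r-t}\neq0$. Then
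\begin{equation}\label{chain}
(H_0,Q_0)=(G_r,1),\qquad (H'_{t_j},Q'_{t_j})=(H_{t_{j+1}},Q_{t_{j+1}}),\qquad H'_s/Q'_s=L_r.
\end{equation}
The quotient $\fkq_t=Q'_t/Q_t$ equals $\fkn_{r-t}\oplus\ov\fkn_{r-t}$ for $t<s$, and $\fkn_s$ for $t=s$. Put
\[
V_t=\fkl\,Q'_t/Q_t=\fkl\oplus\fkq_t,\qquad \xi_t=(X,0)\in V_t^*.
\]

\begin{lemma}\label{stabilizer}
The group $V_t$ is a normal vector subgroup of $H_t/Q_t$. The stabilizer of $\xi_t$ in $H_t$ is $H'_t$, and the orbit $O_t$ of $\xi_t$ is closed of dimension $\dim\fkq_t$. For $t>0$ we have $O_t=\{X\}\times\fkq_t^*$.
\end{lemma}
\begin{proof}
Let $t>0$. The group $L_r$ acts linearly on $\fkl$ and on $\fkq_t$, and it fixes $\xi_t$. Since $\fkn_r\oplus\ov\fkn_r\subseteq Q_t$, an element $g\in G_{t:r}$ with image $x\in\fkg_t$ acts on $V_t$ by the linear map
\[
(z,y)\longmapsto(z+\pr_\fkl[x,y],\,y),
\]
where $\pr_\fkl\colon\fkg\to\fkl$ is the projection. Thus $g^{-1}\xi_t=(X,X([x,\cdot\,]))$. By \eqref{bracket} and (ge1), the linear map $\fkg_t\to\fkq_t^*$, $x\mapsto X([x,\cdot\,])$, is surjective. Its kernel is $\fkl_t$ for $t<s$, and $\fkl_s\oplus\fkn_s$ for $t=s$. This proves all assertions for $t>0$.

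Let $t=0$. Then $V_0=\fkg$, $\xi_0=X$, and $G_r$ acts through $G_0$. The set $B_0X=U_0X$ is closed, being an orbit of a unipotent group on an affine variety. As $G_0/B_0$ is complete, $G_0X$ is closed. It remains to show that the stabilizer of $X$ in $G_0$ is $L_0$.

Suppose that $u\dot wu'$ fixes $X$, where $u,u'\in U_0$ and $\dot w$ normalizes $T_0$. All elements of $U_0X$ have the same restriction to $\fkt$. So the equality $\dot wu'X=u^{-1}X$ shows that $w$ fixes $X|_\fkt$. Let $\lambda$ be a cocharacter of $T$ with centralizer $L$. By (ge2), $w$ fixes $\lambda$, so $\dot w\in Z_{G_0}(\lambda)=L_0$. Hence the stabilizer lies between $L_0$ and $L_0N_0$. Its intersection with $N_0$ is normalized by $T_0$, so it is a product of root subgroups \cite[14.4]{Bor91}. But if $\alpha$ is a root of $N_0$, a nontrivial element of its root subgroup takes a nonzero $y\in\fkg^{-\alpha}$ to a vector whose $\fkt$-component spans $\fkt^\alpha$. By (ge1), such an element does not fix $X$. So the intersection is trivial.
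\end{proof}

Let $\CE$ be a multiplicative local system on a subgroup $J$ of a group $\Gamma$. We say that $g\in\Gamma$ \emph{intertwines} $(J,\CE)$ if $\CE$ and its conjugate ${}^g\CE$ are isomorphic on $(J\cap gJg^{-1})^\circ$. If $\eps\colon\Gamma'\to\Gamma$ is surjective with connected kernel, then $g'\in\Gamma'$ intertwines $(\eps^{-1}(J),\eps^*\CE)$ if and only if $\eps(g')$ intertwines $(J,\CE)$.

\begin{corollary}\label{intertwine-one}
If $g\in G_r$ intertwines $(\fkl N_{s,r},\rho^*\CL_X)$, then $g\in P_{s,r}$.
\end{corollary}
\begin{proof}
Suppose $g\in H_t$. Then $g$ normalizes the connected subgroup $\fkl Q'_t$ of $\fkl N_{s,r}$, on which $\rho^*\CL_X$ is the pullback of $\CL_{\xi_t}$. So $g$ fixes $\xi_t$, that is, $g\in H'_t$. Now use \eqref{chain}.
\end{proof}

\section{Induction of Yu type}\label{sec:Yu}

\subsection{}
We return to the notation of \S\ref{sub:sheaves}. A Howe factorization of $\phi$ exists by \cite[Proposition 3.6.7]{Kal19}, and we normalize it as in \cite[\S4]{INY25}. It consists of $k$-rational twisted Levi subgroups $T=G^{-1}\subseteq G^0\subsetneq\dots\subsetneq G^d=G$, integers $0=r_{-1}<\dots<r_{d-1}\le r_d=r$, and characters $\phi_i$ of $G^i(k)$ such that $\phi=\prod_i\phi_i|_{T(k)}$. Each $\phi_i$ has depth at most $r_i$ and is trivial on $G^i_\der(k)$. For $0\le i<d$ it is $(G^i,G^{i+1})$-generic of depth $r_i$ in the sense of \cite[\S9]{Yu01}.

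Let $\CL_i$ be the multiplicative local system on $G^i_{r_i}$ attached to $\phi_i$. It is pulled back from the commutative group $G^i_{r_i}/(G^i_\der)_{r_i}$. For $0\le i<d$, genericity means that its restriction to $G^i_{r_i:r_i}$ is $\CL_{X_i}$ for a $(G^i,G^{i+1})$-generic element $X_i$.

For $0\le i\le d$, let $P^i=G^{i-1}N^i$ be the standard parabolic subgroup of $G^i$ with Levi factor $G^{i-1}$. We have the projections
\[
\eps_i\colon G^i_{r_i}\to G^i_{r_{i-1}},\qquad \rho_i\colon P^i_{s_{i-1},r_{i-1}}\to G^{i-1}_{r_{i-1}}.
\]
Note that $P^0_{0,0}$ is a Borel subgroup of $G^0_0$. Starting from $(\CI^{-1},\CM_{-1})=(T_0,\CL_{-1})$, define
\[
\CI^i=\eps_i^{-1}\rho_i^{-1}(\CI^{i-1})\subseteq G^i_{r_i},\qquad \CM_i=\CL_i|_{\CI^i}\otimes\eps_i^*\rho_i^*\CM_{i-1}.
\]

\begin{lemma}\label{recursion}
We have $(\CI^d,\CM_d)\cong(\CI,\CM)$ and
\[
A_\phi=\pi_!\eta^*\CL_\phi[\dim G_r]=\Ind_\CI^{G_r}(\CM[\dim\CI]).
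\]
\end{lemma}
\begin{proof}
Let $J^i\subseteq G^i_{r_i}$ be generated by $T_{r_i}$ and the groups $N^j_{s_{j-1}:r_i}$ and $\ov N{}^j_{s_{j-1}+:r_i}$ for $0\le j\le i$. Then $J^{-1}=T_0$, $J^d=\CI$ and $\eps_i(J^i)=\rho_i^{-1}(J^{i-1})$. By the Iwahori decomposition, $J^i$ contains $\ker\eps_i$. So $J^i=\CI^i$ by induction.

Both $\CM_d$ and $\CM$ are multiplicative, are trivial on $\CK\cap U_r$ and on $\CK^+\cap\ov U_r$, and restrict to $\CL_\phi$ on $T_r$. As a variety, $\CI$ is the direct product of these three groups. Hence $\CM_d\cong\CM$.

Finally, \eqref{dim} and the recursion give $\dim G_r/\CI=\sum_i\dim\ker\rho_i=\dim\CI-N_\phi$. This yields the shift.
\end{proof}

\subsection{}
For $0\le i\le d$ define
\[
\Psi_i^\dag\colon D_{G^{i-1}_{r_{i-1}}}(G^{i-1}_{r_{i-1}})\to D_{G^i_{r_i}}(G^i_{r_i}),\qquad
\CF\mapsto\CL_i\otimes\Inf_{\eps_i}\pInd_{P^i_{s_{i-1},r_{i-1}}}^{G^i_{r_{i-1}}}\CF .
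\]

\begin{theorem}\label{multi-step}
The complex $\Psi_0^\dag(\CL_{-1}[\dim T_0])$ is a direct sum $\bigoplus_\CF\CF^{\oplus m_\CF}$, where the $\CF$ are pairwise non-isomorphic simple perverse sheaves, and
\[
A_\phi\cong\Psi_d^\dag\cdots\Psi_0^\dag(\CL_{-1}[\dim T_0])\cong\bigoplus_\CF\bigl(\Psi_d^\dag\cdots\Psi_1^\dag\CF\bigr)^{\oplus m_\CF}.
\]
The complexes $\Psi_d^\dag\cdots\Psi_1^\dag\CF$ are again simple perverse and pairwise non-isomorphic. Moreover, $1\le\dim\End A_\phi\le|\Stab_W(\CL_\phi)|$, so $A_\phi$ is simple if $\phi$ is regular.
\end{theorem}
\begin{proof}
Put $A_i=\Ind_{\CI^i}^{G^i_{r_i}}(\CM_i[\dim\CI^i])$. The three formulas \eqref{formal} give $A_i\cong\Psi_i^\dag A_{i-1}$. Also $A_{-1}=\CL_{-1}[\dim T_0]$, and $A_d\cong A_\phi$ by Lemma \ref{recursion}.

Let $W^0\subseteq W$ be the Weyl group of $G^0_0$. By Lusztig's theorem in depth zero (\cite[\S\S3--4]{Lus84}, \cite[\S4.3]{Lus85}), the complex $\pInd_{P^0_{0,0}}^{G^0_0}A_{-1}$ is semisimple perverse, and its endomorphism algebra has dimension $|\Stab_{W^0}(\CL_{-1})|$.

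Each functor $\CL_i\otimes\Inf_{\eps_i}$ is fully faithful on perverse sheaves and preserves simple ones. For $i<d$ we have $G^i_{r_i:r_i}\subseteq\ker\eps_i$, so by Lemma \ref{hat}(3) this functor takes values in $D^{X_i}(G^i_{r_i})$. Theorem \ref{one-step} therefore applies to the induction that follows it. This proves the assertions on summands, and shows that $\dim\End A_\phi=|\Stab_{W^0}(\CL_{-1})|$. Finally, $W^0$ fixes the pullback of $\CL_i$ to $T_r$ for all $i\ge0$, so
\begin{equation}\label{stab}
\Stab_{W^0}(\CL_{-1})\subseteq\Stab_W(\CL_\phi).
\end{equation}
The last assertion follows.
\end{proof}

This proves Theorems \ref{thm:A} and \ref{thm:C}.

\section{A comparison result}\label{sec:vreg}

An element of $T_r$ is \emph{very regular} if its image in $T_0$ lies in the kernel of no root $\alpha\in\Phi$. Let $T_\vreg$ be the set of these elements and $G_\vreg$ the set of their conjugates in $G_r$, cf.\ \cite[\S5]{CI21}. Write $g_\sem$ for the semisimple part of $g$. The maximal torus $\mathsf T$ of the commutative group $T_r$ maps isomorphically to $T_0$. It is a maximal torus of $G_r$ and of the connected solvable group $\CI$.

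\begin{lemma}\label{centralizer}
Let $\sigma\in\mathsf T$ be very regular. Then $Z_{G_r}(\sigma)^\circ=T_r$, and every $h\in G_r$ with $h^{-1}\sigma h\in T_r$ lies in $\CN$. Moreover, $\CN\cap\CI=T_r$.
\end{lemma}
\begin{proof}
The connected centralizer of $\sigma$ in $G_0$ is $T_0$, and the fixed space of $\sigma$ in each layer $\fkg_t$ is $T_{t:t}$. Going down the filtration gives $Z_{G_r}(\sigma)^\circ=T_r$. If $h^{-1}\sigma h\in T_r$, then $hT_rh^{-1}$ centralizes $\sigma$, so it equals $T_r$. Finally, $\CN\cap\CI$ normalizes $\mathsf T$. In a connected solvable group, the normalizer of a maximal torus is connected and centralizes that torus \cite[10.6]{Bor91}. Hence $\CN\cap\CI\subseteq Z_{G_r}(\sigma)^\circ$.
\end{proof}

Every $g\in G_r$ lies in $Z_{G_r}(g_\sem)^\circ$ \cite[11.12]{Bor91}. So by the lemma, $g\in G_\vreg$ if and only if $g_\sem\in G_\vreg$. Since $g_\sem$ is conjugate into $\mathsf T$, this means that the image of $g$ under $G_r\to G_0\to T_0/W$ avoids the images of the root kernels. Thus $j\colon G_\vreg\to G_r$ is an open embedding, and $G_\vreg\cap T_r=T_\vreg$. Define
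\[
\pi_\vreg\colon G_r/T_r\times T_\vreg\to G_\vreg,\qquad (hT_r,\gamma)\mapsto h\gamma h^{-1}.
\]
By the lemma, its fibres are the orbits of the free action of $W$, so it is a $W$-torsor. Put $\CL'=\Ql\boxtimes\CL_\phi|_{T_\vreg}$ and $\CE_\phi=(\pi_\vreg)_!\CL'$.

\begin{theorem}\label{IC}
We have $A_\phi\cong j_{!*}(\CE_\phi[\dim G_r])$.
\end{theorem}
\begin{proof}
We use the endomorphism count of \cite[Theorem 7.6]{BC24}. Consider the map
\[
G_r/T_r\times T_\vreg\to\pi^{-1}(G_\vreg),\qquad(hT_r,\gamma)\mapsto(h\gamma h^{-1},h\CI).
\]
It is injective by Lemma \ref{centralizer}. If $x\in\CI\cap G_\vreg$, then some element of $\CI$ conjugates $x_\sem$ to an element $\sigma\in\mathsf T$, and hence conjugates $x$ into $Z_{G_r}(\sigma)^\circ=T_r$. So the map is bijective, hence an isomorphism, and $j^*A_\phi\cong\CE_\phi[\dim G_r]$.

The space $\End\CE_\phi=\bigoplus_{w\in W}\Hom(w^*\CL',\CL')$ has dimension at least $|\Stab_W(\CL_\phi)|$, and this is at least $\dim\End A_\phi$ by Theorem \ref{multi-step}. As $A_\phi$ is semisimple, none of its simple summands can vanish on $G_\vreg$.
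\end{proof}

The sheaf constructed in \cite{BC24} has the same description, so the two constructions agree.

The map $\pi_\vreg$ is defined over $\BF_q$, and $\CL_\phi$ has a Weil structure with trace function $\phi$. As in \cite{INY25}, we give $A_\phi$ the Weil structure resulting from Theorem \ref{IC}. Summing over the rational points of a fibre of $\pi_\vreg$, we get for $\gamma\in T_\vreg^F$
\begin{equation}\label{chi-vreg}
\chi_{A_\phi}(\gamma)=(-1)^{\dim G_r}\theta(\gamma),\qquad\text{where }\ \theta(\gamma)=\sum_{w\in W^F}\phi(w^{-1}\gamma w).
\end{equation}

\section{Trace of Frobenius}\label{sec:trace}

In this section $\phi$ is regular.

\begin{lemma}\label{intertwine}
If $g\in G_r$ intertwines $(\CI,\CM)$, then $g\in\CI$.
\end{lemma}
\begin{proof}
We show by induction that any $g\in G^i_{r_i}$ intertwining $(\CI^i,\CM_i)$ lies in $\CI^i$. For $i=-1$ there is nothing to prove. Let $i\ge0$. As $\CL_i$ is conjugation invariant, $g'=\eps_i(g)$ intertwines $(\rho_i^{-1}(\CI^{i-1}),\rho_i^*\CM_{i-1})$.

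We claim that $g'\in P^i_{s_{i-1},r_{i-1}}$. For $i=0$, the set of intertwiners is a union of double cosets of the Borel subgroup $P^0_{0,0}$. If the double coset of $w\in W^0$ occurs, then restriction to $T_0$ shows that $w$ fixes $\CL_{-1}$, so $w=1$ by \eqref{stab}. For $i\ge1$, the group $\CI^{i-1}$ contains $G^{i-1}_{r_{i-1}:r_{i-1}}$, and $\CM_{i-1}$ restricts to $\CL_{X_{i-1}}$ there. So Corollary \ref{intertwine-one} applies, and the claim holds.

Now $\rho_i(g')$ intertwines $(\CI^{i-1},\CM_{i-1})$, so it lies in $\CI^{i-1}$. Hence $g\in\CI^i$.
\end{proof}

Let $Y=\{y\in G_r;\ y^{-1}F(y)\in F\CI^\dag\}$. For $n\ge1$ with $F^nB=B$, and for $g\in G_r^F$, put
\[
f_n(g)=\sum_{\tau\in T_r^F}\phi(\tau)\cdot\#\{y\in Y;\ F^n(y)=gy\tau^{-1}\}.
\]

\begin{proposition}\label{proportional}
The function $f_n$ is a scalar multiple of $\chi_{A_\phi}$.
\end{proposition}
\begin{proof}
\emph{Step 1: $f_n$ is the trace function of a Weil complex $C$.} Let $\CY$ be the set of triples $(g,\tau,(h_j)_{j\in\BZ})$ with $g,h_j\in G_r$ and $\tau\in T_r$ such that, for all $j$,
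\[
h_{j-1}^{-1}h_j\in F^j\CI^\dag,\qquad h_{j+n}=gh_j\tau^{-1}.
\]
The group $T_r$ normalizes each $F^j\CI^\dag$, and $F^n\CI^\dag=\CI^\dag$. So the coordinates $h_0$, $u_j=h_{j-1}^{-1}h_j$ for $1\le j\le n$, and $\tau$ identify $\CY$ with the variety $G_r\times F\CI^\dag\times\dots\times F^n\CI^\dag\times T_r$. In these coordinates
\begin{equation}\label{g}
g=h_0\,u_1\cdots u_n\,\tau\,h_0^{-1}.
\end{equation}
Let $\nu\colon\CY\to G_r\times T_r$ be the projection to $(g,\tau)$, and set
\[
C=\pr_{1!}(\nu_!\Ql\otimes\pr_2^*\CL_\phi).
\]
The automorphism $F_\CY(g,\tau,(h_j)_j)=(F(g),F(\tau),(F(h_{j-1}))_j)$ of $\CY$ lies over $F$. It gives $\nu_!\Ql$, and hence $C$, a Weil structure.

The fibre of $\nu$ over a rational point $(g,\tau)$ is a closed subvariety of $(G_r)^n$, on which $F_\CY$ acts by
\[
(h_0,\dots,h_{n-1})\longmapsto(g^{-1}F(h_{n-1})\tau,\,F(h_0),\dots,F(h_{n-2})).
\]
This map is $F$ composed with an $\BF_q$-automorphism of $(G_r)^n$ of finite order, so it is the Frobenius map of an $\BF_q$-structure. Its fixed points in the fibre are the sequences $h_j=F^j(y)$ with $y\in Y$ and $F^n(y)=gy\tau^{-1}$. Grothendieck's trace formula gives $\chi_C=f_n$.

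\smallskip
\emph{Step 2: $C$ is an iterated extension of shifts of $A_\phi$.} In this step we ignore Weil structures, and $\approx$ means isomorphic up to shift. Complexes on subgroups of $G_r$ are extended by zero. For a complex $K$ on $G_r$, put $\av(K)=c_!(\Ql\boxtimes K)$, where $c(h,x)=hxh^{-1}$. The identity $h(xy)h^{-1}=(hx)(yx)(hx)^{-1}$ shows that $\av(K\star K')\cong\av(K'\star K)$.

Let $E_j=\delta_{F^j\CI^\dag}$. Since $\CI^\dag$ and $T_\phi$ are affine spaces and $T_r$ normalizes $F^j\CI^\dag$, we have
\[
E_n=E_0\approx E_0\star E_0,\qquad E_j\star\CL_\phi\cong\CL_\phi\star E_j,\qquad E_0\star\CL_\phi\approx\CM.
\]
By \eqref{g}, $C\cong\av(E_1\star\dots\star E_n\star\CL_\phi)$. Doubling $E_n$ and moving one copy to the front, we get
\[
C\approx\av(K),\qquad K=E_0\star E_1\star\dots\star E_n\star\CL_\phi.
\]
The complex $K$ can be written both as $\CM\star K'$ and as $K''\star\CM$. As $\CM$ is multiplicative, for every $g\in G_r$ the pullbacks of $K$ to $\CI$ along $x\mapsto xg$ and along $x\mapsto gx$ are both isomorphic to $\CM\otimes K_g$. Now $xg=g(g^{-1}xg)$, so $\CM\otimes K_g\cong{}^g\CM\otimes K_g$ on $\CI\cap g\CI g^{-1}$. If $K_g\neq0$, it follows that $g$ intertwines $(\CI,\CM)$. By Lemma \ref{intertwine}, $K$ is supported on $\CI$. Thus $K\cong\CM\otimes K_1$ is a direct sum of shifts of $\CM$.

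Let $\beta\colon G_r\times\CI\to\wt G_r$ be the map $(h,x)\mapsto(hxh^{-1},h\CI)$. The projection formula gives $\av(\CM)\cong\pi_!(\eta^*\CL_\phi\otimes\beta_!\Ql)$. Since $\beta$ is a torsor under the connected group $\CI$, the cohomology sheaves of $\beta_!\Ql$ are constant. So $\av(\CM)$ is an iterated extension of shifts of $A_\phi$, and the same holds for $C$.

\smallskip
\emph{Step 3.} As $A_\phi$ is simple, Step 2 shows that all composition factors of the perverse cohomology sheaves of $C$ are isomorphic to $A_\phi$. The Weil structure preserves the socle filtrations of these sheaves. Each graded piece $\CF$ is isomorphic to $A_\phi\otimes\Hom(A_\phi,\CF)$, compatibly with Frobenius, so $\chi_\CF$ is a multiple of $\chi_{A_\phi}$. Hence so is $\chi_C=f_n$.
\end{proof}

\section{Comparison with deep level Deligne--Lusztig characters}\label{sec:DL}

For an automorphism $\sigma$ of finite order of a variety $Z$, let $\Lambda(\sigma,Z)$ be its alternating trace on $H_c^*(Z,\Ql)$. We use two results of Deligne and Lusztig \cite[Theorem 3.2 and the proof of Proposition 3.3]{DL76}.
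\begin{itemize}
\item[(a)] If $\sigma'$ and $\sigma''$ are the prime-to-$p$ part and the $p$-part of $\sigma$, then $\Lambda(\sigma,Z)=\Lambda(\sigma'',Z^{\sigma'})$.
\item[(b)] If $\sigma$ commutes with a Frobenius map $F'$ of $Z$, then the power series $\sum_{m\ge1}\#\{y\in Z;\ F'^m(y)=\sigma(y)\}\,z^m$ is a rational function with value $-\Lambda(\sigma,Z)$ at $z=\infty$.
\end{itemize}

Let $(g,\tau)\in G_r^F\times T_r^F$ act on $Y$ by $y\mapsto gy\tau^{-1}$. Deligne--Lusztig induction along $Y$ gives the virtual character
\[
\CR_{T_r}^{G_r}(\phi)(g)=\frac1{|T_r^F|}\sum_{\tau\in T_r^F}\phi(\tau)\,\Lambda((g,\tau),Y).
\]
The deep level Deligne--Lusztig character $R_{T_r}^{G_r}(\phi)$ is given by the same formula for the variety $\{y\in G_r;\ y^{-1}F(y)\in FU_r\}$.

\begin{theorem}[{Nie \cite[Proposition 1.1]{Nie24}}]\label{Nie}
If $T$ is elliptic, then $R_{T_r}^{G_r}(\phi)=\CR_{T_r}^{G_r}(\phi)$.
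\end{theorem}

Theorem \ref{thm:D} therefore follows from the next statement, in which $T$ need not be elliptic.

\begin{theorem}\label{trace}
Let $\phi$ be regular. Then $\CR_{T_r}^{G_r}(\phi)=\mu\,\chi_{A_\phi}$ for some scalar $\mu$. If $q$ exceeds a bound depending only on the root datum of $G$, then $\mu=(-1)^{\dim G_r}$.
\end{theorem}
\begin{proof}
Fix $n$ with $F^nB=B$. By (b), the rational function $\sum_{m\ge1}f_{mn}(g)z^m$ takes the value $-|T_r^F|\,\CR_{T_r}^{G_r}(\phi)(g)$ at $z=\infty$. By Proposition \ref{proportional}, this series is $\chi_{A_\phi}(g)$ times a series independent of $g$. This proves the first assertion.

Let $\gamma\in T_\vreg^F$ and $\tau\in T_r^F$. A point $y$ fixed by $(\gamma_\sem,\tau_\sem)$ satisfies $y^{-1}\gamma_\sem y\in T_r$, so it lies in $\CN$ by Lemma \ref{centralizer}. Applying (a) to both $Y$ and $Y\cap\CN$, we get $\Lambda((\gamma,\tau),Y)=\Lambda((\gamma,\tau),Y\cap\CN)$. The same lemma gives $\CN\cap F\CI^\dag=T_\phi$, so $Y\cap\CN=\CN^FT_\phi$ by Lang's theorem. This is a disjoint union of affine spaces indexed by $\CN^F/T_\phi^F$. Hence $\Lambda((\gamma,\tau),Y)$ is the number of $x\in\CN^F/T_\phi^F$ with $\tau\in x^{-1}\gamma x\,T_\phi^F$. Summing over $\tau$ gives
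\[
\CR_{T_r}^{G_r}(\phi)(\gamma)=\theta(\gamma).
\]

In view of \eqref{chi-vreg}, it remains to find $\gamma\in T_\vreg^F$ with $\theta(\gamma)\ne0$. We use a standard counting argument, identifying $\Ql$ with $\mathbb C$. The formula for $\theta$ makes sense on all of $T_r^F$. We have $|\theta|\le|W|$, and $\sum_\tau\theta(\tau)\phi(\tau)^{-1}\ge|T_r^F|$ by orthogonality of characters. So $\gamma$ exists once the proportion of elements of $T_r^F$ that are not very regular is less than $1/|W|$.

This proportion can be computed in $T_0^F$, which has at least $(q-1)^{\dim T_0}$ elements. Any element of $T_0^F\cap\ker\alpha$ lies in the $F$-stable group $\bigcap_jF^j(\ker\alpha)$, which is an intersection of root kernels. Its dimension is less than $\dim T_0$, and its number of components is at most a constant $\kappa$ depending only on the root datum. The proportion is therefore at most $\kappa|\Phi|(q+1)^{\dim T_0-1}(q-1)^{-\dim T_0}$, which tends to $0$ as $q$ grows.
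\end{proof}

\section{Proof of Theorem \ref{one-step}}\label{sec:proof}

\subsection{}
We begin with the geometric form of Clifford's correspondence.

\begin{proposition}\label{Clifford}
Let $V$ be a normal vector subgroup of a connected group $\Gamma$. Let $\xi\in V^*$ have closed orbit $O$ and connected stabilizer $S$. Then
\[
\Ind_S^\Gamma\colon D^\xi(S)\to D^O(\Gamma)
\]
is a $t$-exact equivalence, with inverse $K\mapsto e_\xi\star(K|_S)[-\dim O]$.
\end{proposition}
\begin{proof}
Let $M\in D_\Gamma(V^*\times\Gamma)$ satisfy \eqref{star}. Fix $(\zeta,g)$, and pull $M$ back to $V$ along $v\mapsto(\zeta,vgv^{-1})$. This is the orbit map of $V$ through $(\zeta,g)$, so the pullback is constant by equivariance. On the other hand, $vgv^{-1}=v'g$ with $v'=v-gvg^{-1}\in V$. So by \eqref{star} the pullback is $\CL_{\zeta-g^{-1}\zeta}\otimes M_{(\zeta,g)}$. Hence $M_{(\zeta,g)}=0$ unless $g\zeta=\zeta$.

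By Lemma \ref{hat}, the functor $K\mapsto\wh K$ is therefore an equivalence from $D^O(\Gamma)$ onto the category of equivariant complexes that satisfy \eqref{star} and are supported on
\[
\Sigma=\{(\zeta,g)\in O\times\Gamma;\ g\zeta=\zeta\}.
\]
Its inverse is $\pr_!$. Since $\Sigma$ is closed in $V^*\times\Gamma$, this equivalence is $t$-exact for the perverse $t$-structure on $\Sigma$.

The map $(g,hS)\mapsto(h\xi,g)$ identifies $\Gamma\times^SS$ with $\Sigma$, and $\pi$ with $\pr$. So $M\mapsto\wt M[\dim O]$ is a $t$-exact equivalence $D_S(S)\to D_\Gamma(\Sigma)$. By equivariance, it suffices to check \eqref{star} for $\wt M$ at $\zeta=\xi$. There it says that $M\in D^\xi(S)$, by Lemma \ref{hat}(3).

Composing the two equivalences gives $M\mapsto\pi_!\wt M[\dim O]=\Ind_S^\Gamma M$. The inverse takes $K$ to $\wh K|_{\xi\times S}[-\dim O]$, and $\wh K|_{\xi\times S}\cong e_\xi\star(K|_S)$ by the definition of $\wh K$.
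\end{proof}

\subsection{}
We now apply the proposition along the chain of \S\ref{sub:chain}.

\begin{proof}[Proof of Theorem \ref{one-step}]
Let $0\le t\le s$, and let $\rho_t\colon H'_t/Q_t\to H'_t/Q'_t$ be the projection. Its kernel is $\fkq_t$. Below, $D^X$ is always formed with respect to the normal vector subgroup $\fkl$, while $D^{\xi_t}$ and $D^{O_t}$ are formed with respect to $V_t$. Consider the composite
\[
\Theta_t\colon\ D^X(H'_t/Q'_t)\xrightarrow{\ \Inf_{\rho_t}\ }D^{\xi_t}(H'_t/Q_t)\xrightarrow{\ \Ind\ }D^{O_t}(H_t/Q_t).
\]
The first arrow is a $t$-exact equivalence by \S\ref{sub:ind} and Lemma \ref{hat}(3). The second is one by Lemma \ref{stabilizer} and Proposition \ref{Clifford}.

The source of $\Theta_s$ is $D^\psi_{L_r}(L_r)$, and the target of $\Theta_0$ is $D^\psi_{G_r}(G_r)$. We claim that for $t>0$ the target of $\Theta_t$ is $D^X(H_t/Q_t)$. Indeed, $O_t=\{X\}\times\fkq_t^*$. On each coset of $V_t$, the Fourier transform is the transform along $\fkl$ followed by the transform along $\fkq_t$. The latter is an equivalence that commutes with base change in $\fkl^*$. So the full transform is supported over $X\in\fkl^*$ if and only if the transform along $\fkl$ is. The claim follows from Lemma \ref{hat}(2).

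By \eqref{chain}, the functors $\Theta_{t_j}$ can thus be composed to a $t$-exact equivalence
\[
\Theta_{t_0}\circ\dots\circ\Theta_{t_b}\colon D^\psi_{L_r}(L_r)\to D^\psi_{G_r}(G_r).
\]
By \eqref{formal}, this composite is $\Ind_{P_{s,r}}^{G_r}\Inf_\rho=\pInd_{P_{s,r}}^{G_r}$. It preserves simple perverse sheaves by the remark after Lemma \ref{hat}.

It remains to identify the inverse. As $\dim O_t=\dim\fkq_t$, the shifts in the inverses of the two arrows cancel. Since $\rho_{t!}$ commutes with convolution and $\rho_{t!}e_{\xi_t}\cong e_X$, we get
\[
\Theta_t^{-1}K\cong\rho_{t!}\bigl(e_{\xi_t}\star(K|_{H'_t/Q_t})\bigr)\cong e_X\star\rho_{t!}(K|_{H'_t/Q_t}).
\]
Convolution with $e_X$ is idempotent, and it commutes with these restrictions and pushforwards. By base change, the restrictions and pushforwards compose to $K\mapsto\rho_!(K|_{P_{s,r}})$. So the inverse is $e_X\star\pRes_{P_{s,r}}^{G_r}$.
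\end{proof}

\end{document}
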